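\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\KXperp}{K_X^\perp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\tr}{tr}
\newcommand{\defi}[1]{\textsf{#1}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Reflections and maximal Galois action on arithmetic $E_8$ lattices}
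\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V\'arilly-Alvarado and Zywina found a congruence modulo $105$ that forces
a del Pezzo surface of degree $1$ over $\QQ$ to have Galois action equal
to the whole Weyl group of $E_8$. We give a short proof of their theorem
that can be checked entirely by hand. A root system argument replaces the
classification of maximal subgroups, and a few explicit exceptional curves
replace the machine computations over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of a theorem of V\'arilly-Alvarado and
Zywina \cite{VAZ} about Galois actions on the $E_8$ lattice. This lattice
is even, unimodular and positive definite of rank $8$. Its $240$ vectors
of norm $2$ are its \defi{roots}. The reflections in the roots generate
its automorphism group, the \defi{Weyl group} $W(E_8)$.

The result is easiest to state for elliptic curves.

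\begin{thm}[{\cite[Theorem 1.1]{VAZ}}]\label{T:elliptic}
Consider the curve $E\colon y^2=x^3+a(t)x^2+b(t)x+c(t)$ over $\QQ(t)$,
where $a,b,c\in\ZZ[t]$, $\deg a\le 2$, $\deg b\le4$, $\deg c\le 6$ and,
modulo $105$,
\begin{gather*}
a\equiv 70t,\qquad b\equiv 84t^4+7t^3+98t^2+84t+98,\\
c\equiv 65t^6+42t^5+21t^4+77t^3+63t^2+56t+30.
\end{gather*}
Then $E(\Qbar(t))$ is torsion free, the height pairing makes it an $E_8$
lattice, and every automorphism of this lattice is induced by an element
of $\Gal(\Qbar/\QQ)$.
\end{thm}

\subsection{Del Pezzo surfaces}
Let $X$ be a del Pezzo surface of degree $1$ over a perfect field $k$. The
classes in $\Pic(X_{\kbar})$ orthogonal to the canonical class form an
$E_8$ lattice $\KXperp$, once the sign of the intersection pairing is
reversed. Galois conjugation of divisors gives a representation
\[
\phi_X\colon\Gal(\kbar/k)\to\Or(\KXperp)\cong W(E_8),
\]
and we write $L_X$ for the subfield of $\kbar$ fixed by its kernel.
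Explicit surfaces over $\QQ$ with the largest possible Galois action were
found in degree $3$ by Ekedahl \cite{Ekedahl}, in degree $2$ by Ern\'e
\cite{Erne}, and in degree $1$ by V\'arilly-Alvarado and Zywina. The last
of these results is our subject.

\begin{thm}[{\cite[Theorem 1.3]{VAZ}}]\label{T:main}
Give $x,y,z,w$ the weights $1,1,2,3$. Suppose that $f\in\ZZ[x,y,z,w]$ is
homogeneous of degree $6$ and that
\begin{align}\label{E:main}
f\equiv 40x^6&+63x^5y+84x^4y^2+28x^3y^3+42x^2y^4+49xy^5+75y^6+84x^4z\\
\notag&+7x^3yz+98x^2y^2z+84xy^3z+98y^4z+35xyz^2+z^3+w^2\pmod{105}.
\end{align}
Then $X=\Proj(\QQ[x,y,z,w]/(f))$ is a del Pezzo surface of degree $1$ and
$\phi_X$ is surjective, so that $\Gal(L_X/\QQ)\cong W(E_8)$. Moreover,
there is an infinite sequence of such $f$ whose fields $L_X$ are linearly
disjoint over $\QQ$.
\end{thm}

\begin{remark}
\hfill
\begin{enumerate}
\item The proof in \cite{VAZ} is the only earlier one that we know. Its
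group theory uses Carter's tables for $W(E_8)$, and the maximal subgroups,
permutation characters and character table of $O_8^+(2)$ from the
\emph{Atlas of Finite Groups}. The reductions modulo $3$ and $5$ are
identified with blow-ups of the plane by computing linear relations among
ternary forms of degree $18$. The reduction modulo $7$ is handled by
counting its $120{,}737$ points over $\FF_{343}$. None of these
ingredients is used below.
\item Jouve, Kowalski and Zywina \cite{JKZ} and Shioda \cite{Shioda09}
give other explicit $W(E_8)$-extensions of $\QQ$. The proof in \cite{JKZ}
also runs through the maximal subgroups of $W(E_8)$, as does a recent
monodromy computation of Wachs \cite{Wachs}. Fang \cite{Fang} has a short
proof that the \emph{generic} del Pezzo surface has maximal Galois action,
but this does not determine the action for a given equation.
\end{enumerate}
\end{remark}

\subsection{Overview}
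As in \cite{VAZ}, we use the Frobenius elements at $3$, $5$ and $7$. The
simplification starts from the observation that the cube of the one at $5$
is a reflection.

Standard facts are collected in \S\ref{S:background}. In \S\ref{S:group}
we show that a subgroup of $W(E_8)$ is the whole group if it contains an
element of order $7$, a reflection, and an element $\omega$ with
$1+\omega+\omega^2=0$. The reason is that the reflections in the subgroup
define a root system, and only $E_8$ itself has the required symmetries.

We then read these three elements off from the equations. In
\S\ref{S:curves}, one curve defined over $\FF_{3^7}$ gives the element of
order $7$, and four triples of conjugate curves in characteristic $7$ give
$\omega$. In \S\ref{S:lefschetz}, five curves and a count of $46$ points
over $\FF_5$ give the reflection. Theorem~\ref{T:main} is proved in
\S\ref{S:proof}, and Theorem~\ref{T:elliptic} is deduced from it in
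\S\ref{S:elliptic}.

\subsection*{Notation}
A \defi{sextic} is a homogeneous polynomial $f$ of degree $6$ in variables
of weights $1,1,2,3$, and $V(f)\subset\PP(1,1,2,3)$ is its zero scheme.
The intersection pairing is written $(\ ,\,)$, and its negative on
$\KXperp$ is written $\langle\ ,\,\rangle$. The $p$-th power automorphism
of $\FFbar_p$ is $F_p$.

\section{Background on del Pezzo surfaces}\label{S:background}

\subsection{The anticanonical model}\label{SS:model}
A \defi{del Pezzo surface of degree $1$} is a smooth, projective,
geometrically integral surface $X$ with $-K_X$ ample and $(K_X,K_X)=1$.
Over an algebraically closed field, these are the blow-ups of $\PP^2$ at
eight points in general position. In particular $\Pic(X_{\kbar})$ is
unimodular of rank $9$. For these facts and the isomorphism
$\KXperp\cong E_8$, see \cite[Chapter IV]{Manin} and
\cite[III.3]{Kollar}.

Every such surface over $k$ is isomorphic to $V(f)$ for a sextic $f$ over
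$k$. Conversely, a smooth sextic hypersurface that avoids the two singular
points of $\PP(1,1,2,3)$ is a del Pezzo surface of degree $1$, and $-K_X$
is the class of $\OO(1)$ \cite[Theorem III.3.5 and V.1.3]{Kollar}.

Our three surfaces over finite fields have odd characteristic and are of
the form
\begin{equation}\label{E:weierstrass}
w^2=G(x,y,u),
\end{equation}
where $u$ has weight $2$ and $G$ is a monic cubic in $u$. Such a surface
avoids the singular points of $\PP(1,1,2,3)$. Its only point with $x=y=0$
is $O=[0:0:1:1]$, which is smooth. On the charts $y=1$ and $x=1$, a point
is singular exactly when $w$, $G$ and both partial derivatives of $G$
vanish. We usually set $y=1$ and write $t$ for $x$. The value of a binary
form at $t=\infty$ means its value at $(x,y)=(1,0)$.

\subsection{Reduction modulo $p$}
We need the usual specialization argument, which is also used in
\cite[\S2]{VAZ}.

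\begin{lemma}\label{L:reduction}
Let $f$ be a sextic over $\ZZ$, and suppose that $X_p=V(f\bmod p)$ is a
del Pezzo surface of degree $1$ over $\FF_p$. Then $X=V(f)$ is one over
$\QQ$, and there is an isometry $\KXperp\cong K_{X_p}^\perp$ that is
equivariant for the map $\Gal(\Qbar_p/\QQ_p)\to\Gal(\FFbar_p/\FF_p)$.

In particular, $\phi_{X_p}(F_p)$ corresponds to an element of the image of
$\phi_X$. If this element is trivial, then $p$ splits completely in $L_X$.
\end{lemma}

\begin{proof}
The scheme $\X=\Proj(\ZZ_p[x,y,z,w]/(f))$ is projective over $\ZZ_p$, and
it is flat since $p\nmid f$. Smoothness, geometric connectedness, ampleness
of $-K$ and the value of $(K,K)$ therefore pass from the special fiber to
the generic fiber. This proves the first claim.

Since $\X$ is smooth, a line bundle on $X$ defined over a finite extension
of $\QQ_p$ extends over the ring of integers, uniquely up to isomorphism.
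Restriction to the special fiber then defines the specialization map
\[
\Pic(X_{\Qbar})=\Pic(X_{\Qbar_p})\to\Pic\big((X_p)_{\FFbar_p}\big).
\]
It is equivariant and respects canonical classes by construction, and it
preserves intersection numbers \cite[\S20.3]{Fulton}. Both sides are
unimodular of rank $9$, so it is an isomorphism.
\end{proof}

\section{Group theory}\label{S:group}

An element of $W(E_8)$ is a \defi{reflection} if its fixed space in
$E_8\otimes\RR$ is a hyperplane. Our criterion is the following.

\begin{prop}\label{P:criterion}
A subgroup $H\subseteq W(E_8)$ is equal to $W(E_8)$ if it contains
\begin{enumerate}
\item an element $\sigma$ of order $7$,
\item a reflection, and
\item an element $\omega$ with $1+\omega+\omega^2=0$.
\end{enumerate}
\end{prop}

For a root $r$, put $s_r(v)=v-\langle v,r\rangle r$.

\begin{lemma}\label{L:elements}
Every reflection in $W(E_8)$ is $s_r$ for some root $r$. Every element of
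order $7$ fixes exactly two roots.
\end{lemma}

\begin{proof}
Let $s$ be a reflection, and let $r$ be a primitive lattice vector with
$sr=-r$. By unimodularity there is a lattice vector $v$ with
$\langle v,r\rangle=1$. Then $v-sv=2r/\langle r,r\rangle$ lies in the
lattice, so the even number $\langle r,r\rangle$ equals $2$.

An element of order $7$ has characteristic polynomial
$(T-1)^2(T^6+\dots+T+1)$, so its fixed space is a plane. Distinct roots
make an angle of at least $60^\circ$, so a plane contains at most six
roots. The number of fixed roots is congruent to $240$ modulo $7$, hence
is $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:criterion}]
Let $R$ be the set of roots $r$ with $s_r\in H$. It is nonempty by
Lemma~\ref{L:elements}, and it is $H$-stable because $hs_rh^{-1}=s_{hr}$.
In particular $R$ is stable under its own reflections, so it is a root
system. Its irreducible components have type $A$, $D$ or $E$, and $H$
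permutes them. We use the standard descriptions of these systems and their
automorphisms \cite[Chapter VI, \S4]{Bourbaki}.

For $r\in R$, pairing $r+\omega r+\omega^2r=0$ with $r$ gives
$\langle r,\omega r\rangle=-1$. So $\omega$ preserves each component.
Since $\omega$ has no real eigenvalue, each component has even rank. There
are thus at most four components, and $\sigma$ must preserve each of them
too.

Let $S$ be a component. If $S$ has type $A_n$, its automorphisms are, up
to sign, the permutations of $n+1$ coordinates. Then $\omega$ acts as a
permutation of order $3$ that fixes no nonzero vector with coordinate sum
$0$. Such a permutation is transitive, so $n=2$. If $S$ had type $D_n$
with $n\ge5$, then $\omega$ would act as a signed permutation of the
standard basis $e_1,\dots,e_n$. The vector $e_1+\omega e_1+\omega^2e_1$
would have odd coordinate sum, contrary to (iii).

So $S$ has type $A_2$, $D_4$, $E_6$ or $E_8$. The first three have
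automorphism groups of orders $2^2\cdot3$, $2^7\cdot3^2$ and
$2^8\cdot3^4\cdot5$. In those cases $\sigma$ would fix every root of $S$,
contradicting Lemma~\ref{L:elements}. Hence $S$ has type $E_8$, so $R$
consists of all $240$ roots and $H=W(E_8)$.
\end{proof}

\begin{remark}
This argument is modeled on the classical proof that a primitive
permutation group containing a transposition is the full symmetric group.
The list $A_2,D_4,E_6,E_8$ is also known; Reeder \cite{Reeder} studies
elements satisfying (iii) in detail. Conditions (i) and (iii) already
occur in \cite[Proposition 3.1]{VAZ}. In place of (ii), that criterion
asks for an element of order $3$ and trace $5$ and an element of
determinant $-1$.
\end{remark}

\section{Exceptional curves}\label{S:curves}

\subsection{Roots from equations}
Let $X$ be a smooth surface of the form \eqref{E:weierstrass} over a
finite field $k$. Suppose that $P,Q\in\kbar[x,y]$ are forms of degrees $2$
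and $3$ with $Q^2=G(x,y,P)$. The equations $u=P$, $w=Q$ then define a
curve $C\subset X_{\kbar}$, which $[x:y]$ identifies with $\PP^1$. Put
$r_C=[C]+K_X$. The following dictionary is standard; compare
\cite[\S10]{Shioda90}.

\begin{lemma}\label{L:curves}
Let $C$ and $C'$ be the curves given by $(P,Q)$ and $(P',Q')$.
\begin{enumerate}
\item The class $r_C$ is a root of $\KXperp$, and
$\langle r_C,r_{C'}\rangle=1-(C,C')$.
\item The map $(P,Q)\mapsto r_C$ is injective and Galois equivariant.
\item If $P-P'$ has exactly two distinct zeros on $\PP^1$, then $(C,C')$
is the number of these zeros at which $Q=Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\OO(1)$ has degree $1$ on $C$. Hence $(C,K_X)=-1$, and
$(C,C)=-1$ by adjunction. This gives (i). Distinct curves have
$(C,C')\geq0$ and so have distinct classes, which gives (ii). Finally,
$C\cap C'$ is the subscheme $P-P'=Q-Q'=0$ of $\PP^1$, and it is reduced
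under the hypothesis of (iii).
\end{proof}

\subsection{The surface over $\FF_3$}

\begin{lemma}\label{L:F3}
The surface
\[
X_3\colon\quad w^2=u^3+tu^2-(t^3+1)u+(t^3+t)^2
\]
over $\FF_3$ is smooth, and some power of $\phi_{X_3}(F_3)$ has order $7$.
\end{lemma}

\begin{proof}
\emph{Smoothness.} At a singular point with $t\ne\infty$, the vanishing of
the partial derivatives gives $t^3+1=-tu$ and $t^3+t=u^2$. The two left
sides are coprime, so $u\neq0$. Substituting them into $G=0$ gives
$u^2(u^2+u-t)=0$, whence $u=t-u^2=-t^3$. Our two equations now read
$t^4=t^3+1$ and $t^6=t^3+t$. The first implies $t^6=t^3+t^2+t+1$, so
$t^2+1=0$. But then $u^2=t^3+t=0$, a contradiction. On the chart $x=1$ we
have
\[
G=u^3+yu^2-(y+y^4)u+(1+y^2)^2.
\]
If $y=G=0$, then $u=-1$ and $\partial G/\partial y=u^2-u\neq0$.

\emph{A curve.} For $\alpha\in\FFbar_3$, put
\[
m=\alpha t+1,\qquad P=\alpha m^2,\qquad Q=t^3+t+(t-\alpha^4)m^2.
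\]
Expanding in characteristic $3$, we obtain
\begin{align*}
\frac{G(t,1,P)-Q^2}{m^2}
&=\alpha^3m^4+\big(\alpha^2t-(t-\alpha^4)^2\big)m^2
  -\alpha(t^3+1)+(t^3+t)(t-\alpha^4)\\
&=(\alpha^7-\alpha^2+1)(t^4-\alpha^3t^2+\alpha^2t-\alpha).
\end{align*}
Choose $\alpha$ with $\alpha^7=\alpha^2-1$. Then $(P,Q)$ defines a curve
$C$ on $X_3$. Since $P(0)=\alpha$, Lemma~\ref{L:curves}(ii) shows that the
orbit of $r_C$ under $F_3$ has length $[\FF_3(\alpha):\FF_3]$. So it
suffices to prove that $T^7-T^2+1$ is irreducible, that is, that it has no
root in $\FF_9$ or $\FF_{27}$.

A root $\beta\in\FF_9$ would satisfy $1=\beta^8=\beta^3-\beta$, which
gives the contradiction $\beta^9=\beta+2$. A root
$\beta\in\FF_{27}\setminus\FF_3$ would satisfy
$\pm\beta=\beta^{14}=\beta^4+\beta^2+1$. One of the quartics
$T^4+T^2\mp T+1$ would then have a cubic factor, and hence a root in
$\FF_3$. Neither does.
\end{proof}

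\begin{remark}
The polynomial $T^7-T^2+1$ comes from the blow-up construction in
\cite[\S4.3]{VAZ}, and we found the curve by working backward from that
construction. The verification above is independent of it.
\end{remark}

\subsection{The surface over $\FF_7$}
The exceptional curves on the surfaces $w^2=u^3+Ax^6+By^6$ are well known.
Desjardins and Naskr\k{e}cki \cite{DN} describe their Galois orbits, and
Kloosterman \cite{Kloosterman} splits the Galois representation over $\QQ$
into four pieces of rank $2$. We need only twelve of the curves.

\begin{lemma}\label{L:F7}
The surface
\[
X_7\colon\quad w^2=u^3+2x^6+2y^6
\]
over $\FF_7$ is smooth, and $\omega=\phi_{X_7}(F_7)$ satisfies
$1+\omega+\omega^2=0$.
\end{lemma}

\begin{proof}
Smoothness is immediate from the partial derivatives. Since $3^2=2$ in
$\FF_7$, each cube root $\theta\in\FFbar_7$ of $2$ gives four curves:
\[
\begin{array}{c|cc}
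 & P & Q\\ \hline
A_\theta & -\theta y^2 & 3x^3\\
B_\theta & -\theta x^2 & 3y^3\\
C_\theta & \theta^2xy & 3(x^3+y^3)\\
D_\theta & -\theta^2xy & 3(x^3-y^3)
\end{array}
\]
As $\theta$ varies, each row gives a triple of curves. Frobenius permutes
each triple cyclically, because $\theta^7=4\theta$. Setting $w=Q$ turns
the equation of $X_7$ into $u^3=P^3$, so the sum of the triple is the
divisor of $w-Q$, which has class $-3K_{X_7}$. The three corresponding
roots therefore add up to zero. They span a plane on which
$1+\omega+\omega^2=0$. It remains to show that the four planes are
mutually orthogonal, since they then span the whole space.

Any two curves from different rows meet. Indeed, all curves in rows $A$,
$C$, $D$ pass through $[x:y:u:w]=[1:0:0:3]$, and all curves in rows $B$,
$C$ pass through $[0:1:0:3]$. The curves $A_\theta$ and $B_\eta$ meet over
$[x:y]=[\eta:\theta]$, and $B_\theta$ and $D_\eta$ meet over
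$[\eta^2:\theta]$. On the other hand, each curve has intersection number
$3$ with $-3K_{X_7}$, the sum of any other row. So curves from different
rows have intersection number exactly $1$, and their roots are orthogonal
by Lemma~\ref{L:curves}(i).
\end{proof}

\section{The Lefschetz trace formula}\label{S:lefschetz}

\subsection{Counting points}
To find a reflection, we combine explicit curves with Weil's formula
\cite[\S27]{Manin}: a del Pezzo surface $X$ of degree $1$ over $\FF_p$
satisfies
\begin{equation}\label{E:weil}
|X(\FF_p)|=p^2+p+1+p\,\tr\phi_X(F_p).
\end{equation}

\subsection{The surface over $\FF_5$}

\begin{lemma}\label{L:F5}
The surface $X_5\colon w^2=u^3+b(t)u+c(t)$ over $\FF_5$, where
\[
b=4t^4+2t^3+3t^2+4t+3,\qquad c=2t^5+t^4+2t^3+3t^2+t,
\]
is smooth, and $\phi_{X_5}(F_5)^3$ is a reflection.
\end{lemma}

\begin{proof}
We first tabulate the fibers over $\PP^1(\FF_5)$, viewing $b$ and $c$ as
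forms of degrees $4$ and $6$.
\begin{equation}\label{E:fibers}
\begin{array}{c|c|c|c}
t & (b,c) & u^3+bu+c\ \text{ for } u=0,1,2,3,4
  & \text{number of points }(u,w)\\ \hline
0 & (3,0) & 0,\ 4,\ 4,\ 1,\ 1 & 9\\
1 & (1,4) & 4,\ 1,\ 4,\ 4,\ 2 & 8\\
2 & (3,0) & 0,\ 4,\ 4,\ 1,\ 1 & 9\\
3 & (0,1) & 1,\ 2,\ 4,\ 3,\ 0 & 5\\
4 & (4,4) & 4,\ 4,\ 0,\ 3,\ 4 & 7\\
\infty & (4,0) & 0,\ 0,\ 1,\ 4,\ 0 & 7
\end{array}
\end{equation}

\emph{Smoothness.} The fiber $w^2=u^3+4u$ at $\infty$ is smooth. At a
singular point over $t_0\neq\infty$ we would have
\[
b=2u^2,\qquad c=2u^3,\qquad b'u+c'=0.
\]
Let $\Delta=2c^2-b^3$, a monic polynomial of degree $12$. At $t_0$ these
relations give $\Delta=0$ and $\Delta'=3u^3(b'u+c')=0$, and also
$(bc)'=b(b'u+c')=0$. Now
\begin{align*}
bc&=3t^9+3t^8+t^7+2t^6+t^5+2t^4+t^3+3t^2+3t,\\
(bc)'&=2(t^2-1)h,\qquad\text{where } h=t^6+2t^5+2t^4+3t^3+2t^2+2t+1.
\end{align*}
By \eqref{E:fibers} we have $\Delta(\pm1)\ne0$, so $h(t_0)=0$.

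Write $h=t^3q(t+t^{-1})$ with $q(T)=T^3+2T^2-T-1$. The values of $q$ at
$0,1,2,3,4$ are $4,1,3,1,1$. Thus $q$ is irreducible, and its root
$s=t_0+t_0^{-1}$ generates $\FF_{125}$. The element
$(t_0-t_0^{-1})^2=s^2-4$ has norm $q(2)q(-2)=3$, which is not a square in
$\FF_5$. So $t_0\notin\FF_{125}$, and $h$ is the minimal polynomial of
$t_0$. Since $t_0$ is a multiple root of $\Delta$, this forces
$\Delta=h^2$. But $\Delta(0)=3$ and $h(0)=1$. Hence $X_5$ is smooth.

\emph{Five curves.} The following pairs define curves $C_1,\dots,C_5$ over
$\FF_5$.
\[
\begin{array}{c|l|l|l}
 & P & Q & Q^2=P^3+bP+c\\ \hline
C_1 & t^2+3t+2 & t^2+t+2 & t^4+2t^3+4t+4\\
C_2 & 2t^2+t+4 & t^3+t^2+4t+1 & t^6+2t^5+4t^4+3t^2+3t+1\\
C_3 & 2t^2+4 & t^3+3t^2+t+1 & t^6+t^5+t^4+3t^3+2t^2+2t+1\\
C_4 & 3t^2+3t+4 & 2t^3+4t^2+1 & 4t^6+t^5+t^4+4t^3+3t^2+1\\
C_5 & 2t+4 & t^2+2t+1 & t^4+4t^3+t^2+4t+1
\end{array}
\]
Their intersection numbers can be read from the values of $(P,Q)$ on
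$\PP^1(\FF_5)$.
\[
\begin{array}{c|cccccc}
t & 0&1&2&3&4&\infty\\ \hline
C_1 & (2,2)&(1,4)&(2,3)&(0,4)&(0,2)&(1,0)\\
C_2 & (4,1)&(2,2)&(4,1)&(0,4)&(0,2)&(2,1)\\
C_3 & (4,1)&(1,1)&(2,3)&(2,3)&(1,2)&(2,1)\\
C_4 & (4,1)&(0,2)&(2,3)&(0,1)&(4,3)&(3,2)\\
C_5 & (4,1)&(1,4)&(3,4)&(0,1)&(2,0)&(0,0)
\end{array}
\]
In any two rows, the values of $P$ agree in exactly two columns. The
values of $Q$ agree in both of those columns if the rows are adjacent, and
in exactly one of them otherwise. By Lemma~\ref{L:curves}, the Gram matrix
of $r_{C_1},\dots,r_{C_5}$ is the Cartan matrix of $A_5$, which is
nonsingular. So $g=\phi_{X_5}(F_5)$ acts trivially on a subspace of
dimension $5$.

\emph{The remaining eigenvalues.} Table \eqref{E:fibers} lists $45$
points, and with $O$ we get $|X_5(\FF_5)|=46$. By \eqref{E:weil},
$\tr g=3$. The other three eigenvalues of the orthogonal map $g$ can be
written $\varepsilon,\lambda,\overline\lambda$ with $\varepsilon=\pm1$ and
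$|\lambda|=1$, and their sum is $-2$. Since
$\lambda+\overline\lambda\geq-2$, we must have $\varepsilon=-1$ and
$\lambda+\overline\lambda=-1$. Thus $\lambda^3=1$, and $g^3$ is a
reflection.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $f$ satisfy \eqref{E:main}. Setting $x=t$ and $y=1$, we have
\begin{align*}
f&\equiv w^2+z^3-tz^2+(t^3-t^2-1)z+t^6+t^3+t &&\pmod 3,\\
f&\equiv w^2+z^3+b(t)z-c(t) &&\pmod 5,\\
f&\equiv w^2+z^3-2t^6-2 &&\pmod 7,
\end{align*}
with $b$ and $c$ as in Lemma~\ref{L:F5}. The substitution $z=x^2+xy-u$
identifies the first reduction with $X_3$, and $z=-u$ identifies the other
two with $X_5$ and $X_7$. All three are smooth, so they are del Pezzo
surfaces of degree $1$ by \S\ref{SS:model}. By Lemma~\ref{L:reduction}, so
is $X$. The same lemma, combined with Lemmas~\ref{L:F3}, \ref{L:F5} and
\ref{L:F7}, shows that the image of $\phi_X$ contains the three elements
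required by Proposition~\ref{P:criterion}. Therefore $\phi_X$ is
surjective.

For linear disjointness we follow the idea of \cite[\S6]{VAZ}, which is to
force suitable primes to split. Given a finite Galois extension $k/\QQ$,
we find an $f$ satisfying \eqref{E:main} with $L_X\cap k=\QQ$. Taking $k$
to be the compositum of the fields already constructed then produces the
infinite sequence.

Blow up $\PP^2_\QQ$ at eight rational points in general position. The
resulting surface has trivial Galois action on its Picard group, and it is
isomorphic to $V(f_0)$ for a sextic $f_0$ over $\ZZ$. For all but finitely
many primes $p$, the reduction $V(f_0\bmod p)$ is a del Pezzo surface of
degree $1$, and $F_p$ acts trivially on its Picard group by
Lemma~\ref{L:reduction}. The Chebotarev density theorem provides a finite
set $\Sigma$ of such primes, greater than $7$ and unramified in $k$, whose
Frobenius classes cover $\Gal(k/\QQ)$.

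By the Chinese remainder theorem, there is a sextic $f$ that satisfies
\eqref{E:main} and has $f\equiv f_0\pmod p$ for all $p\in\Sigma$. By
Lemma~\ref{L:reduction}, each $p\in\Sigma$ splits completely in $L_X$. So
every element of $\Gal(k/\QQ)$ acts trivially on $L_X\cap k$, which means
that $L_X\cap k=\QQ$. \qed

\section{Elliptic curves}\label{S:elliptic}

Theorem~\ref{T:elliptic} now follows as in \cite[\S7]{VAZ}. Homogenize its
polynomials $a,b,c$ to forms of degrees $2,4,6$. The sextic
$f=w^2+z^3-az^2+bz-c$ satisfies \eqref{E:main}. Blowing up the base point
of $|{-K_X}|$ on $X=V(f)$ gives a rational elliptic surface with generic
fiber $E$. Its zero section is the exceptional divisor, and its fibers are
Weierstrass cubics, hence irreducible.

For a rational elliptic surface with irreducible fibers, $E(\Qbar(t))$ is
torsion free. As a lattice with Galois action, it is the orthogonal
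complement of the zero section and a fiber in the N\'eron--Severi group,
with the sign of the pairing reversed
\cite[Theorems 1.3 and 10.4, and \S8]{Shioda90}. In our case this
complement is the pullback of $\KXperp$, so Theorem~\ref{T:main} applies.
\qed

\end{document}
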